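\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\N}{\mathbb{N}}

\title[A short proof of Veeorg's theorem]{A short proof of Veeorg's theorem on Daugavet- and Delta-points in spaces of Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Veeorg showed that Daugavet-points, $\Delta$-points, and their $w^*$-versions all coincide in the space of Lipschitz functions over a proper metric space, and described them in two ways by sequences of molecules. We give a short, self-contained proof of this theorem. One explicit truncation of a Lipschitz function handles both the molecules that shrink to a point and those that run off to infinity. Neither a representation of the dual space nor an extension theorem is needed.
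\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a Banach space. For $x^*\in S_{X^*}$ and $\alpha>0$, write
\[S(x^*,\alpha)=\{y\in B_X\colon x^*(y)>1-\alpha\}\]
for the corresponding \emph{slice} of $B_X$. In the terminology of \cite{AHLP}, an element $x\in S_X$ is
\begin{enumerate}
    \item a \emph{Daugavet-point} if $\sup_{y\in S}\|x-y\|=2$ for all slices $S$ of $B_X$;
    \item a \emph{$\Delta$-point} if $\sup_{y\in S}\|x-y\|=2$ for all slices $S$ of $B_X$ that contain $x$.
\end{enumerate}
By Hahn--Banach separation, these conditions agree with the original ones, which use closed convex hulls (see \cite[Lemmas~2.1, 2.2]{AHLP}). In a dual space, admitting only the slices given by elements of the predual yields \emph{$w^*$-Daugavet-points} and \emph{$w^*$-$\Delta$-points}. More on these notions can be found in, e.g., \cite{AALMPPV}, \cite{ALMP}, \cite{MPRZ}, \cite{Thesis}.

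We work with a metric space $(M,d)$ with base point $0$, and with the Banach space $\Lip_0(M)$ of real Lipschitz functions on $M$ that vanish at $0$, normed by the Lipschitz constant. The evaluation functionals $\delta_x$ satisfy $\|\delta_x-\delta_y\|=d(x,y)$. Their closed linear span $\mathcal{F}(M)\subseteq\Lip_0(M)^*$, the \emph{Lipschitz-free space}, is a predual of $\Lip_0(M)$ (see \cite{Weaver}). The \emph{molecules} are its norm one elements
\[m_{uv}=\frac{\delta_u-\delta_v}{d(u,v)},\qquad u,v\in M,\ u\neq v.\]
Thus $\|f\|$ is the supremum of $f(m)$ over all molecules $m$.

Jung and Rueda Zoca \cite{JRZ} asked whether $f\in S_{\Lip_0(M)}$ must be a Daugavet-point if it is \emph{local}, that is, if $f(m_{u_iv_i})\to1$ for some molecules with $d(u_i,v_i)\to0$. Haller, Ostrak, and P\~oldvere answered this affirmatively (see \cite[Theorem~1.4]{HOP}). Veeorg then proved that, for proper $M$, the four kinds of points above coincide in $\Lip_0(M)$, and gave two descriptions of them by molecules (see \cite[Theorem~4.7]{Vee}). Our aim is to simplify the proof of her theorem.

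The only earlier proof known to us is the one in \cite{Vee}. There, necessity of the conditions on molecules comes from a recursive construction of two separated sequences, one in the space and one in its predual, combined with a lemma on subslices from \cite{JRZ}. Sufficiency has two parts: local functions are covered by the theorem from \cite{HOP}, and unbounded sequences of molecules by a separate argument. Both parts represent functionals on $\Lip_0(M)$ by finitely additive measures through de Leeuw's transform. The separate argument also verifies a four-point metric inequality and then extends Lipschitz functions in two cases. None of these tools is used below.

In Section~2, we truncate a Lipschitz function by two cones and observe that it changes only on two annuli. This gives sufficiency in the local and the unbounded situation at once. The cones are the familiar ones from the McShane--Whitney formulas, and the idea of working on disjoint annuli is taken from \cite{HOP} and \cite{Vee}. We finish by averaging disjointly supported perturbations, a device that goes back at least to \cite{IKW} (see also \cite[Lemma~1.5]{CCGMR} and \cite[Section~5]{Vee}).

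In Section~3, we prove the theorem. For necessity, we apply the definition of a $w^*$-$\Delta$-point to the slices given by a single element of $\mathcal{F}(M)$. Testing $\Delta$-points against sums of norming functionals is an idea from \cite{ALMP} and \cite[Proposition~2.1]{Vee}; here one infinite sum takes the place of the recursion.

All Banach spaces are real, and $B_X$, $S_X$, and $X^*$ stand for the closed unit ball, the unit sphere, and the dual of $X$. A metric space is \emph{proper} if its closed balls $B(x,r)$ are compact. For a Lipschitz function $h$ that need not vanish at $0$ and for $F\in\Lip_0(M)^*$, we read $\|h\|$ and $F(h)$ as $\|h-h(0)\|$ and $F(h-h(0))$.

\section{Definitions and results on escaping sequences of molecules}
In this section $M$ is arbitrary. We call a sequence of molecules $(m_{u_iv_i})$ \emph{escaping} if there is a point $p\in M$ such that each of the two sequences $\big(d(u_i,p)\big)$ and $\big(d(v_i,p)\big)$ tends to $0$ or to $\infty$. The two limits may differ. Subsequences of escaping sequences are again escaping.

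The following lemma contains the only construction of Lipschitz functions that we need.

\begin{lem}\label{cones}
Let $p\in M$, $0<\theta<1$, and $K=(1+\theta)/(1-\theta)$. For $w\in M$, put
\[A(w)=\big\{x\in M\colon d(w,p)/K<d(x,p)<Kd(w,p)\big\}.\]
Then for every molecule $m_{uv}$ and every Lipschitz function $g$ with $\|g\|\le\theta$ there is a Lipschitz function $h$ such that $\|h\|\le1$, $h(m_{uv})\ge\theta$, and $h=g$ outside $A(u)\cup A(v)$.
\end{lem}

\begin{proof}
After subtracting a constant, we may assume that $g(p)=0$. Let
\[a=\theta d(u,p)\quad\text{ and }\quad b=a-\theta d(u,v)\ge-\theta d(v,p),\]
and define
\[h(x)=\min\Big\{\max\big\{g(x),\,a-d(x,u)\big\},\,b+d(x,v)\Big\}.\]
Maxima and minima of $1$-Lipschitz functions are $1$-Lipschitz, so $\|h\|\le1$. Also $h(u)\ge a$ and $h(v)\le b$, so $h(m_{uv})\ge\theta$.

If $h(x)\neq g(x)$, then $d(x,u)<a-g(x)$ or $d(x,v)<g(x)-b$. Since $|g(x)|\le\theta d(x,p)$, for $w=u$ or $w=v$ we obtain
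\[\big|d(x,p)-d(w,p)\big|\le d(x,w)<\theta\big(d(x,p)+d(w,p)\big).\]
Rearranging gives $x\in A(w)$.
\end{proof}

Along an escaping sequence the annuli move away from each other, which allows us to average.

\begin{prop}[cf. {\cite[Theorem~2.6]{JRZ}}, {\cite[Proposition~4.4]{Vee}}]\label{far}
If $(m_{u_iv_i})$ is escaping, then $\|F-m_{u_iv_i}\|\to2$ for every $F\in S_{\Lip_0(M)^*}$.
\end{prop}

\begin{proof}
Suppose not. Passing to a subsequence, we find $c<2$ such that $\|F-m_{u_iv_i}\|\le c$ for all $i$. Pick $\theta\in(0,1)$ with $\theta+\theta^2>c$, and $g\in\Lip_0(M)$ with $\|g\|\le\theta$ and $F(g)\le-\theta^2$. Let $p$ be as in the definition of an escaping sequence. Lemma~\ref{cones} provides functions $h_i$ such that $\|h_i\|\le1$, $h_i(m_{u_iv_i})\ge\theta$, and $h_i=g$ outside $A_i=A(u_i)\cup A(v_i)$.

Fix $i$. As $A(p)$ is empty, there is $R>1$ such that $1/R\le d(x,p)\le R$ for all $x\in A_i$. For all large $j$, both $d(u_j,p)$ and $d(v_j,p)$ lie outside the interval $[1/(KR),KR]$, and then $A_i\cap A_j=\emptyset$. After passing to a further subsequence, the sets $A_i$ are therefore pairwise disjoint.

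Now at any given pair of points, all but at most two of the $2$-Lipschitz functions $h_i-g$ vanish. Hence $\big\|\sum_{i=1}^n(h_i-g)\big\|\le4$ for every $n$, and
\begin{equation}\label{average}
c\ge\frac1n\sum_{i=1}^n\big(h_i(m_{u_iv_i})-F(h_i)\big)\ge\theta-F(g)-\frac4n\ge\theta+\theta^2-\frac4n.
\end{equation}
For large $n$ this contradicts the choice of $\theta$.
\end{proof}

\section{Characterization of Daugavet- and Delta-points over proper metric spaces}
We first note that over a proper metric space, a sequence of molecules must escape or converge along a subsequence.

\begin{lem}\label{dichotomy}
Let $M$ be proper. Every sequence of molecules $(m_{u_iv_i})$ has a subsequence that is escaping, or a subsequence along which $u_i\to u$ and $v_i\to v$ with $u\neq v$. In the second case this subsequence converges to $m_{uv}$ in norm.
\end{lem}

\begin{proof}
Pass to a subsequence so that each of $(u_i)$ and $(v_i)$ either converges in $M$ or has distance to $0$ tending to $\infty$. If two distinct limits in $M$ occur, we are in the second case, and the molecules converge because $x\mapsto\delta_x$ is an isometry. Otherwise the subsequence is escaping: take for $p$ the only limit, or $p=0$ if there is none.
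\end{proof}

Next we show that every $w^*$-$\Delta$-point is normed by an escaping sequence.

\begin{prop}\label{necessary}
Let $M$ be proper and let $f\in S_{\Lip_0(M)}$ be a $w^*$-$\Delta$-point. Then $f(m_i)\to1$ for some escaping sequence of molecules $(m_i)$.
\end{prop}

\begin{proof}
Let $D$ be the set of molecules $m$ with $f(m)=1$. By Lemma~\ref{dichotomy}, it is enough to find molecules $m_i$ with $f(m_i)\to1$ such that no subsequence converges to an element of $D$. If $D$ is empty, any sequence of molecules with $f(m_i)\to1$ will do.

Suppose that $D$ is not empty. Since $M$ is separable, so is $\mathcal{F}(M)$. Take a sequence $(\nu_k)$ that is dense in $D$, repetitions allowed, and put
\[\mu=\sum_{k=1}^\infty2^{-k}\nu_k.\]
Then $f(\mu)=1=\|\mu\|$, so $f$ belongs to every $w^*$-slice $S(\mu,1/i)$. Hence there are $g_i\in S(\mu,1/i)$ and molecules $m_i$ with $(f-g_i)(m_i)>2-1/i$. In particular, $f(m_i)\to1$ and $g_i(m_i)\to-1$. For each $k$ we have
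\[0\le2^{-k}\big(1-g_i(\nu_k)\big)\le1-g_i(\mu)<1/i,\]
and therefore
\[\|\nu_k-m_i\|\ge g_i(\nu_k)-g_i(m_i)\to2\quad\text{ as }i\to\infty.\]
The limit of a convergent subsequence of $(m_i)$ is thus at distance $2$ from every $\nu_k$, so it does not belong to $D$.
\end{proof}

We can now prove Veeorg's theorem.

\begin{thm}[{\cite[Theorem~4.7]{Vee}}]\label{main}
For a proper metric space $M$ and $f\in S_{\Lip_0(M)}$, these conditions are equivalent:
\begin{enumerate}
    \item $f$ is a Daugavet-point;
    \item $f$ is a $\Delta$-point;
    \item $f$ is a $w^*$-Daugavet-point;
    \item $f$ is a $w^*$-$\Delta$-point;
    \item for each $\varepsilon>0$, the slice $S(f,\varepsilon)$ of $B_{\mathcal{F}(M)}$ contains a sequence $(m_{u_iv_i})$ with
    \[\|m_{u_iv_i}-m_{u_jv_j}\|\ge2-\varepsilon\quad\text{ whenever }i\neq j;\]
    \item for each $\varepsilon>0$, the slice $S(f,\varepsilon)$ of $B_{\mathcal{F}(M)}$ contains a sequence $(m_{u_iv_i})$ for which $d(u_i,v_i)\to0$, or $(u_i)$ is unbounded, or $(v_i)$ is unbounded.
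\end{enumerate}
\end{thm}

\begin{proof}
The definitions give $(1)\Rightarrow(2)\Rightarrow(4)$ and $(1)\Rightarrow(3)\Rightarrow(4)$.

$(4)\Rightarrow(5)$. Let $\varepsilon>0$ and take $(m_i)$ from Proposition~\ref{necessary}. All but finitely many of its terms lie in $S(f,\varepsilon)$. Proposition~\ref{far} with $F=m_i$ shows that $\lim_j\|m_i-m_j\|=2$ for every $i$. So a sufficiently sparse subsequence is as required.

$(5)\Rightarrow(6)$. The slices grow with $\varepsilon$, so we may take $\varepsilon<2$. Then the sequence in (5) has no convergent subsequence, and by Lemma~\ref{dichotomy} it has an escaping one. Along this subsequence, either $(u_i)$ and $(v_i)$ both converge to $p$, in which case $d(u_i,v_i)\to0$, or one of them is unbounded.

$(6)\Rightarrow(1)$. Let $S(F,\alpha)$ be a slice of $B_{\Lip_0(M)}$, let $0<\varepsilon<\alpha$, and take a sequence in $S(f,\varepsilon)$ as in (6). Along a subsequence, $d(u_i,v_i)\to0$ or $d(u_i,0)+d(v_i,0)\to\infty$. This rules out the second case of Lemma~\ref{dichotomy}, so a further subsequence is escaping. By Proposition~\ref{far}, there is a molecule $m\in S(f,\varepsilon)$ with $\|F-m\|>2-\varepsilon$. Choose $h\in B_{\Lip_0(M)}$ with $F(h)-h(m)>2-\varepsilon$. Then $F(h)>1-\varepsilon$ and $-h(m)>1-\varepsilon$. Thus $h\in S(F,\alpha)$ and
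\[\|f-h\|\ge f(m)-h(m)>2-2\varepsilon.\]
As $\varepsilon$ can be arbitrarily small, $f$ is a Daugavet-point.
\end{proof}

The implication $(6)\Rightarrow(1)$ is known to hold for every metric space (see \cite[Theorem~1.4]{HOP} and \cite[Proposition~4.6]{Vee}). This is not part of Theorem~\ref{main}, but we close by noting that the same truncation gives it as well.

\begin{rem}
Let $M$ be arbitrary, let $(m_{u_iv_i})$ be as in (6), and let $F\in S_{\Lip_0(M)^*}$. The proof of $(6)\Rightarrow(1)$ only needs $c=\sup_i\|F-m_{u_iv_i}\|$ to equal $2$. We may assume that $M$ is complete, since completion does not change $\Lip_0(M)$. By Proposition~\ref{far}, we may also assume that no subsequence is escaping.

Suppose first that one of $(u_i)$ and $(v_i)$ is unbounded. Interchanging them and replacing $F$ by $-F$ if necessary, we pass to a subsequence with $d(u_i,0)\to\infty$. Along it $(v_i)$ must be bounded, so
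\[\|m_{u_iv_i}-m_{u_i0}\|\le\frac{2d(v_i,0)}{d(u_i,0)}\to0.\]
Since $(m_{u_i0})$ is escaping, Proposition~\ref{far} gives $c=2$.

Suppose next that $d(u_i,v_i)\to0$. Then $(v_i)$ has no convergent subsequence, so by completeness we may assume that $\inf_{i\neq j}d(v_i,v_j)>0$. Given $\theta\in(0,1)$, choose $g$ with $\|g\|\le\theta$ and $F(g)\le-\theta^2$, and apply Lemma~\ref{cones} to $m_{u_iv_i}$ with $p=v_i$. The resulting $h_i$ equals $g$ outside $B\big(v_i,Kd(u_i,v_i)\big)$. These balls are pairwise disjoint once finitely many are discarded. Hence \eqref{average} holds, and letting $n\to\infty$ and $\theta\to1$ gives $c=2$.
\end{rem}

\end{document}
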